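\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}
\swapnumbers

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\st}{\mathcal{ST}}
\newcommand{\ST}{\mathbf{ST}}
\newcommand{\Irr}{\mathbf{Irr}}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Freeness on the permutohedra]{A short proof of freeness for the tridendriform algebra of the permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
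E. Burgunder, P.-L. Curien and M. Ronco found an explicit family which freely generates the $q$-tridendriform algebra $\st$ of faces of permutohedra, and freely generates its primitive part as a $q$-Gerstenhaber-Voronov algebra. We give a short proof of their theorem, for the same family, over any field and for any $q$. It rests on one filtration of $\st$, which is preserved by two projections onto the primitive elements.
\end{abstract}

\maketitle

\section*{Introduction}

The faces of the permutohedra are indexed by surjective maps between finite ordered sets. The vector space $\st$ which they span is a bialgebra whose product splits into three operations. Splittings of this kind were studied by F. Chapoton \cite{Ch} and by J.-L. Loday and M. Ronco \cite{LR1}. They are the cases $q=0$ and $q=1$ of the $q$-tridendriform algebras of E. Burgunder and M. Ronco \cite{BR}, who showed that the primitive elements of a $q$-tridendriform bialgebra form a $q$-Gerstenhaber-Voronov algebra, or $\GV_q$ algebra.

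In \cite{BCR}, E. Burgunder, P.-L. Curien and M. Ronco consider a set $\B$ of surjective maps and a projection $E:\st\to\Prim(\st)$. Their main result, Theorem 8.1, says that $\Prim(\st)$ is the free $\GV_q$ algebra on $E(\B)$, and consequently that $\st$ is the free $q$-tridendriform algebra on $E(\B)$. They expand every monomial in the generators and prove linear independence by successive reductions. The longest of these deals with the associative product of $\Prim(\st)$, and uses the weak Bruhat order.

Freeness has been approached in other ways. V. Vong developed combinatorial methods in \cite{V1}, and proved with them that the $1$-tridendriform algebra of surjective maps is free \cite{V2}. One may also introduce additional coproducts and apply a rigidity theorem: that of L. Foissy \cite{F} for dendriform algebras (see also the explicit bases of H. Mlodecki \cite{M}), or that of E. Burgunder and B. Delcroix-Oger \cite{BD} for tridendriform algebras. As far as we know, these works do not treat the family $E(\B)$.
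\medskip

Our goal is a short proof of the whole theorem, generators included. A dimension count shows that it suffices to prove that $E(\B)$ generates. We may then compute modulo $J=\st\succ\st+\st\cdot\st$, so that the associative product of two primitive elements is never expanded. The outline is as follows:
\begin{enumerate}
\item we filter $\st$ by one integer, the height, and note that this filtration is preserved by $E$ and by a second projection $e$ onto $\Prim(\st)$, whose kernel lies in $J$;
\item hence any $x$ is congruent modulo $J$ to $E(e(x))$, where the height of $e(x)$ does not exceed that of $x$;
\item a single triangular argument expresses such elements in terms of the $E(b)$ and the $E(b)\prec t$, for $b\in\B$, up to $J$ and to terms of lower height.
\end{enumerate}
We need no Bruhat order, no reduction to $q=0$ and no structure or rigidity theorem. Two results are quoted, both from \cite{BR} and both needed to state the theorem: $\st$ is a $q$-tridendriform bialgebra, and the primitive part of such a bialgebra is a $\GV_q$ algebra. The mere freeness of $\st$ requires still less: we show, without using any coproduct, that $\B$ itself is a free generating set.

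Several ingredients come from earlier work, and are proved again here. The factorizations of Lemma \ref{factor}, the indexing of monomials in Lemma \ref{boundGV} and the prefix argument of Lemma \ref{tail} are taken from \cite{BCR}, as is the idea of watching the positions of the largest value. The projection $E$ comes from \cite{LR2}, and $e$ from \cite{R,BR}. Replacing a product by an extremal term, as in Lemma \ref{ascents}, is in the spirit of \cite{V1,V2}. Our contribution is the argument (1)--(3), that is, Lemma \ref{height} and Proposition \ref{key}.
\medskip

Section 1 recalls the algebraic structures involved. Section 2 deals with surjective maps, and section 3 with the bialgebra $\st$ and its projections. In section 4 we bound the dimensions of the free algebras on $\B$. Section 5 contains the main theorem and its dendriform analogue.

\subsection*{Notation} We fix a field $\K$ and $q\in\K$, with $q^0=1$ in all cases. The span of a set $X$ is $\K[X]$. If $\circ$ is a bilinear operation and $U,V$ are subspaces, $U\circ V$ is the span of the elements $u\circ v$. The component of degree $n$ of a graded space $V$ is $V_n$.

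\section{Tridendriform and Gerstenhaber-Voronov algebras}

The material of this section is taken from \cite{BR}.

\begin{definition}
A \emph{$q$-tridendriform algebra} is a vector space with bilinear operations $\prec$, $\cdot$ and $\succ$ such that:
\begin{enumerate}
\item[(T1)] $(x\prec y)\prec z=x\prec(y*z)$,
\item[(T2)] $(x\succ y)\prec z=x\succ(y\prec z)$,
\item[(T3)] $x\succ(y\succ z)=(x*y)\succ z$,
\item[(T4)] $x\cdot(y\cdot z)=(x\cdot y)\cdot z$,
\item[(T5)] $x\succ(y\cdot z)=(x\succ y)\cdot z$,
\item[(T6)] $x\cdot(y\succ z)=(x\prec y)\cdot z$,
\item[(T7)] $(x\cdot y)\prec z=x\cdot(y\prec z)$,
\end{enumerate}
where $x\succcurlyeq y:=x\succ y+q\,x\cdot y$ and $x*y:=x\prec y+x\succcurlyeq y$. A \emph{dendriform algebra} has only the operations $\prec$ and $\succ$, subject to (T1)--(T3) with $q=0$.

A \emph{$q$-tridendriform bialgebra} $H$ has moreover a coassociative map $\Delta:H\to H\ot H$ such that $\Delta^+(x):=x\ot1+1\ot x+\Delta(x)=\sum x'\ot x''$ satisfies
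$$\Delta^+(x\circ y)=\sum(x'*y')\ot(x''\circ y''),\qquad\text{for }\circ\in\{\prec,\cdot,\succ\}.$$
Here $1$ is a unit for $*$, we set $1\succ x=x\prec 1=x$ and $x\succ1=1\prec x=1\cdot x=x\cdot1=0$, and $(x*y)\ot(1\circ1)$ stands for $(x\circ y)\ot1$. The space of \emph{primitive elements} is $\Prim(H):=\ker\Delta$.
\end{definition}

\begin{definition}
A \emph{brace algebra} is a vector space with multilinear operations $M(x;y_1,\dots,y_n)$, $n\geq0$, equal to $x$ for $n=0$, such that
\begin{multline}\label{G1}
M(M(x;y_1,\dots,y_n);Z)=\\
\sum M(x;Z_0,M(y_1;Z_1),Z_2,\dots,M(y_n;Z_{2n-1}),Z_{2n}).
\end{multline}
The sum runs over the divisions of the finite sequence $Z$ into consecutive, possibly empty, blocks $Z_0,\dots,Z_{2n}$. A \emph{$\GV_q$ algebra} is a brace algebra with an associative product $\cdot$ such that
\begin{multline}\label{G2}
M(x\cdot y;z_1,\dots,z_n)=\\
\sum_{0\leq i\leq j\leq n}q^{j-i}M(x;z_1,\dots,z_i)\cdot z_{i+1}\cdot\ldots\cdot z_j\cdot M(y;z_{j+1},\dots,z_n).
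\end{multline}
\end{definition}

In a $q$-tridendriform algebra, put
\begin{align*}
\omega^\prec(y_1,\dots,y_n)&:=y_1\prec(y_2\prec(\dots\prec y_n)),\\
\omega^\succcurlyeq(y_1,\dots,y_n)&:=((y_1\succcurlyeq y_2)\succcurlyeq\dots)\succcurlyeq y_n,
\end{align*}
and, omitting any factor $\omega$ which has no arguments,
\begin{multline}\label{brace}
M(x;y_1,\dots,y_n):=\\
\sum_{r=0}^n(-1)^r\,\omega^\prec(y_1,\dots,y_r)\succcurlyeq\bigl(x\prec\omega^\succcurlyeq(y_{r+1},\dots,y_n)\bigr).
\end{multline}

The next result is proved in \cite[Section 2]{BR}.

\begin{proposition}\label{closed}
If $H$ is a $q$-tridendriform bialgebra, then $\Prim(H)$ is stable under $\cdot$ and the operations \eqref{brace}, which make it a $\GV_q$ algebra.
\end{proposition}

Formula \eqref{brace} is printed in \cite{BR,BCR} with the sign $(-1)^{n-r}$. That choice multiplies $M$ by $(-1)^n$ and changes $q$ into $-q$ in \eqref{G2}. It affects none of our arguments.

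\section{Surjective maps and their cuts}

A \emph{word} is a nonempty finite sequence $w$ of positive integers, of length $|w|$. Its \emph{maximal letters} are the occurrences of $\max w$. A surjective map $\{1,\dots,n\}\to\{1,\dots,r\}$, $n\geq 1$, is identified with the word of its values, and $\ST$ is the set of all these maps. The \emph{standardization} $\std(w)$ is the element of $\ST$ obtained from $w$ by an increasing relabelling of its values.

\begin{notation}
For $x,y\in\ST$, let $S(x,y)$ be the set of concatenations $uv\in\ST$ with $\std(u)=x$ and $\std(v)=y$. We single out three of its elements:
\begin{enumerate}
\item $x\times y$, in which every letter of $u$ is smaller than every letter of $v$;
\item $x\odot y$, in which $\max u=\max v$ and every non-maximal letter of $u$ is smaller than every letter of $v$;
\item $x\backslash y$, in which every letter of $u$ is greater than every letter of $v$.
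\end{enumerate}
For $x=121$ and $y=21$ they are $12143$, $13132$ and $34321$. We also put $x\backslash\emptyset:=x$. The operations $\times$ and $\odot$ are associative; the latter is denoted by a dot in \cite{BCR}.
\end{notation}

\begin{definition}
A \emph{cut} of a word $w$ is a factorization $w=uv$ into two words such that $\max v=\max w$, and every letter of $u$ different from $\max w$ is smaller than every letter of $v$. It is \emph{of the first kind} if $\max u<\max w$, and \emph{of the second kind} otherwise.

A word is \emph{reducible} if it has a cut of the first kind, \emph{decomposable} if it has a cut of the second kind, and \emph{prime} if it has no cut. The set of irreducible elements of $\ST$ is denoted $\Irr$.
\end{definition}

So the cuts of $w\in\ST$ are the ways of writing $w=x\times y$ (first kind) or $w=x\odot y$ (second kind).

\begin{remark}\label{restrict}
Let $v$ be a block of consecutive letters of $w$ containing all the maximal letters.
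\begin{enumerate}
\item A cut of the second kind lies between two maximal letters. Hence, if $w$ is decomposable, so is $v$.
\item Any cut lies to the left of the last maximal letter. Hence, if $v$ is a prefix of $w$ and is prime, then $w$ is prime.
\end{enumerate}
\end{remark}

\begin{definition}
The set $\B$ is defined by induction on the length: it consists of the prime elements of $\ST$ which are not of the form $b\backslash t$ with $b\in\B$ and $t\in\ST$.
\end{definition}

This is the set $\B$ of \cite[Section 7]{BCR}. Its elements of length at most $3$ are $1$, $121$ and $231$.

\begin{lemma}\label{factor}
\begin{enumerate}
\item The prime elements of $\ST$ are the $b\backslash t$, with $b\in\B$ and $t\in\ST\cup\{\emptyset\}$. This expression is unique; we call $t$ the \emph{tail}.
\item A non-prime element of $\ST$ has exactly one expression of the form $x\times y$ or $x\odot y$ with $y$ prime.
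\item Every element of $\ST$ is uniquely $x_1\times\dots\times x_l$ with $x_i\in\Irr$. The elements of $\Irr$ are the $y_1\odot\dots\odot y_l$ with $y_i$ prime, and this expression is unique too.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The word $b\backslash t$ is prime by Remark \ref{restrict}, and every prime has this form by the definition of $\B$. If $b\backslash t=b'\backslash t'$ with $|b'|\leq|b|$, standardizing the prefix of length $|b|$ gives $b=b'\backslash s$ for some $s\in\ST\cup\{\emptyset\}$. As $b,b'\in\B$, we get $s=\emptyset$, so $b=b'$ and $t=t'$.

(2) If $uv$ is a cut of $w$, the cuts of $w$ lying further to the right are exactly the cuts of $v$. So $v$ is prime if, and only if, $uv$ is the rightmost cut.

(3) The $x_i$ are the standardized pieces into which the cuts of the first kind divide the word. Such cuts precede all maximal letters, so $x\odot y$ is irreducible if, and only if, $x$ is. The last statement now follows from (2), by induction on the length.
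\end{proof}

\section{The bialgebra $\st_{qT}$ and its projections}

Let $\st:=\K[\ST]$, graded by the length. For $x,y\in\ST$, the products $x\prec y$, $x\cdot y$ and $x\succ y$ are the sums
$$\sum q^{c(u,v)}\,uv$$
over the $uv\in S(x,y)$ satisfying $\max u>\max v$, $\max u=\max v$ and $\max u<\max v$, respectively. Here $c(u,v)$ counts the values other than $\max(uv)$ which occur in both $u$ and $v$. The words $x\backslash y$, $x\odot y$ and $x\times y$ occur in the respective products with coefficient $1$. The coproduct is
$$\Delta(w)=\sum w_{(1)}\ot w_{(2)}:=\sum_{1\leq i<\max w}w|^{\leq i}\ot w|^{>i},$$
where $w|^{\leq i}$ and $w|^{>i}$ are the standardized subwords formed by the letters $\leq i$ and $>i$. These operations make $\st$ a $q$-tridendriform bialgebra $\st_{qT}$, see \cite[Section 1]{BR}. We write $P:=\Prim(\st)$, and extend $\times$ bilinearly.

For $a\in\st$, $p\in P$ and $\star\in\{\times,\succ,\succcurlyeq\}$, we have
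\begin{align}
\Delta(a\star p)&=a\ot p+\sum a_{(1)}\ot(a_{(2)}\star p),\label{left}\\
\Delta(p\prec a)&=a\ot p+\sum a_{(1)}\ot(p\prec a_{(2)}).\label{right}
\end{align}
For $\succ$, $\succcurlyeq$ and $\prec$ these are instances of the bialgebra axiom. For $\times$, the definition of $\Delta$ gives directly
$$\Delta(x\times y)=x\ot y+\sum x_{(1)}\ot(x_{(2)}\times y)+\sum(x\times y_{(1)})\ot y_{(2)}.$$

\begin{lemma}\label{proj}
For $\star\in\{\times,\succ,\succcurlyeq\}$, the recursive formula
\begin{equation}\label{rec}
e_\star(x):=x-\sum x_{(1)}\star e_\star(x_{(2)})
\end{equation}
defines a graded projection of $\st$ onto $P$, with kernel $\st\star P$. In particular, $\st=P\oplus(\st\star P)$.
\end{lemma}

\begin{proof}
By induction on the degree, the elements $e_\star(x_{(2)})$ are primitive. Then \eqref{left} and coassociativity give
$$\Delta(e_\star(x))=\sum x_{(1)}\ot\bigl(x_{(2)}-e_\star(x_{(2)})\bigr)-\sum x_{(1)}\ot\bigl(x_{(2)}\star e_\star(x_{(3)})\bigr),$$
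which vanishes by \eqref{rec}. Clearly $e_\star$ is the identity on $P$, and $x-e_\star(x)\in\st\star P$. Finally, for $p\in P$, \eqref{left} gives $e_\star(a\star p)=-\sum a_{(1)}\star e_\star(a_{(2)}\star p)$, which is zero by induction on the degree of $a$.
\end{proof}

\begin{notation}
We put $E:=e_\times$ and $e:=e_\succ$. Iterating \eqref{rec} gives
$$E(x)=\sum_{i\geq1}(-1)^{i-1}\sum x_{(1)}\times\dots\times x_{(i)},$$
so $E$ is the projection used in \cite{BCR}. For instance, $E(231)=231-213$.
\end{notation}

For $\star\in\{\times,\succ\}$ we have $\st\star(\st\star P)\subseteq\st\star P$, by associativity or by (T3). Hence $\st\star\st=\st\star P$, that is,
$$\ker E=\st\times\st,\qquad\ker e=\st\succ\st.$$
So $\ker E$ is the span of the reducible elements of $\ST$, and
\begin{equation}\label{dimP}
\dim P_n=\dim\K[\Irr]_n.
\end{equation}

\section{The free algebras on $\B$}

Let $G$ be the free $\GV_q$ algebra on $\B$, and $T$ the free $q$-tridendriform algebra on $\B$. Both are graded by giving $b$ the degree $|b|$. We only need upper bounds for their dimensions.

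By Lemma \ref{factor}, a graded linear map $\theta:\K[\Irr]\to G$ is defined recursively by
\begin{align*}
\theta\bigl(b\backslash(x_1\times\dots\times x_l)\bigr)&:=M(b;\theta(x_1),\dots,\theta(x_l)),&& b\in\B,\ x_i\in\Irr,\ l\geq0,\\
\theta(y_1\odot\dots\odot y_l)&:=\theta(y_1)\cdot\ldots\cdot\theta(y_l),&& y_i\text{ prime},\ l\geq2.
\end{align*}

\begin{lemma}\label{boundGV}
The map $\theta$ is surjective.
\end{lemma}

\begin{proof}
Its image $I$ contains $\B$, is stable under $\cdot$, and contains $M(b;Z)$ for any $b\in\B$ and any sequence $Z$ in $I$. By induction on $|x|$, it contains $M(\theta(x);Z)$ for all $x\in\Irr$ and all such $Z$: apply \eqref{G1} if $x$ is prime, and \eqref{G2} if it is not. So $I$ is a subalgebra containing $\B$.
\end{proof}

\begin{lemma}\label{boundT}
For all $n$, we have $\dim T_n\leq\dim\st_n$.
\end{lemma}

\begin{proof}
Put $N:=\K[\B]+\K[\B]\prec T$ and $R:=N+T\succ N+T\cdot N$. Then $R\prec T\subseteq R$ by (T1), (T2) and (T7); $T\succ R\subseteq R$ by (T3) and (T5); and $T\cdot R\subseteq R$ by (T4) and (T6). As $R$ contains $\B$, we get $R=T$.

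Let $\beta$, $\tau$ and $\sigma$ be the Hilbert series of $\K[\B]$, $T$ and $\st$. The equality $R=T$, and parts (1) and (2) of Lemma \ref{factor}, give coefficientwise
$$\tau\leq\beta(1+\tau)(1+2\tau),\qquad\sigma=\beta(1+\sigma)(1+2\sigma).$$
Since $\beta$ has no constant term, $\tau\leq\sigma$ follows by induction on the degree.
\end{proof}

\section{Freeness of $\Prim(\st)$ and of $\st_{qT}$}

Let $\psi^q:G\to\Prim(\st_{qT})$ be the homomorphism of $\GV_q$ algebras which sends $b\in\B$ to $E(b)$.

\begin{theorem}\label{main}
For any field $\K$ and any $q\in\K$:
\begin{enumerate}
\item the maps $\theta:\K[\Irr]\to G$ and $\psi^q:G\to\Prim(\st_{qT})$ are bijective;
\item $\st_{qT}$ is the free $q$-tridendriform algebra on the family $E(\B)$;
\item $\st_{qT}$ is also the free $q$-tridendriform algebra on $\B$.
\end{enumerate}
\end{theorem}

The structure carried to $\K[\Irr]$ by $\theta$ has product $\odot$ and satisfies $M(b;x_1,\dots,x_l)=b\backslash(x_1\times\dots\times x_l)$ for $b\in\B$. The other braces are then determined by \eqref{G1} and \eqref{G2}. This is the structure of \cite[Section 7]{BCR}, so (1) contains Theorem 8.1 of that paper.
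\medskip

We begin with two lemmas on extremal terms. Put
$$J:=\st\succ\st+\st\cdot\st.$$

\begin{lemma}\label{ascents}
Every $w\in\ST$ is congruent modulo $J$ to a linear combination of primes of the same length, with their maximal letters in the same positions as those of $w$.
\end{lemma}

\begin{proof}
Call a pair of positions $i<j$ \emph{ascending} if $w(i)<w(j)$. We use induction on the number of such pairs. If $w$ is not prime, it is $x\times y$ or $x\odot y$, and it occurs with coefficient $1$ in the element $x\succ y$ or $x\cdot y$ of $J$.

All the words $uv$ of that product have their maximal letters in the same positions, and have the same ascending pairs inside $u$ and inside $v$. A pair which starts in $u$ and ends in $v$ can be ascending only if its first letter is not maximal in $uv$, and $w$ is the only word for which all these pairs are ascending. So the other words have fewer ascending pairs than $w$.
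\end{proof}

\begin{lemma}\label{tail}
Let $b\in\B$ and $t\in\ST$, and let $g$ be either $b$ or $E(b)$. Every prime which occurs in $g\prec t-b\backslash t$ has a tail shorter than $t$.
\end{lemma}

\begin{proof}
The element $g-b$ is a combination of reducible words of length $|b|$. So $b\backslash t$ has coefficient $1$ in $g\prec t$, and every word of $g\prec t$ is of the form $uv$, with $|u|=|b|$, $\std(v)=t$, and $\std(u)$ reducible or equal to $b$.

Suppose that $uv=b'\backslash t'$, with $b'\in\B$ and $|t'|\geq|t|$. Then $\std(u)=b'\backslash s$ for some $s\in\ST\cup\{\emptyset\}$. This word is prime, so it equals $b$. By Lemma \ref{factor}(1) we get $b'=b$, and therefore $uv=b\backslash t$.
\end{proof}
\bigskip

\centerline{\bf The height filtration}
\medskip

\begin{definition}
For $w\in\ST$, let $\rho(w)$ be the length of the suffix of $w$ which starts at the first maximal letter. The \emph{height} of $w$ is $2\rho(w)+1$ if $w$ is decomposable, and $2\rho(w)$ otherwise. We denote by $F_k$ the span of the elements of $\ST$, of any length, whose height is at most $k$.
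\end{definition}

\begin{lemma}\label{height}
For all $k\geq0$ and $t\in\ST$:
\begin{enumerate}
\item $t\times F_k\subseteq F_k$, \ $t\succ F_k\subseteq F_k$ \ and \ $F_k\prec t\subseteq F_{k+2|t|}$;
\item $\Delta(F_k)\subseteq\st\ot F_k$;
\item $E(F_k)\subseteq F_k$ and $e(F_k)\subseteq F_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y\in\ST$. In a word $w$ of $t\times y$, $t\succ y$ or $y\prec t$, the maximal letters all lie in the block corresponding to $y$. So $\rho(w)$ is $\rho(y)$ in the first two cases and $\rho(y)+|t|$ in the third. By Remark \ref{restrict}, $w$ is decomposable only if $y$ is.

(2) Delete from $w$ the letters $\leq i$, where $i<\max w$. If one of them lies to the right of the first maximal letter, then $\rho$ decreases, and so does the height. Otherwise $\rho$ is unchanged. In that case a cut of the second kind of $w|^{>i}$ gives one of $w$, because the deleted letters lie to its left and are smaller than all the others. So the height does not increase.

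(3) This follows from (1), (2) and \eqref{rec}, by induction on the length.
\end{proof}

\begin{proposition}\label{key}
Let $W$ be the span of $J$ and of the elements $E(b)$ and $E(b)\prec t$, for $b\in\B$ and $t\in\ST$. Then $W=\st$.
\end{proposition}

\begin{proof}
We have $F_0=0$. We assume that $F_{k-1}\subseteq W$, and prove that $F_k\subseteq W$. If $k$ is odd, Lemma \ref{ascents} gives $F_k\subseteq J+F_{k-1}$, because it preserves $\rho$ and primes have even height. So let $k$ be even.

For $x\in F_k$, we have $x-e(x)\in\st\succ\st\subseteq W$. Moreover $e(x)$ is primitive and lies in $F_k$, so $e(x)=E(e(x))\in E(F_k)$. It suffices therefore to show that
$$E(w)\in W\quad\text{for every }w\in\ST\text{ of height at most }k.$$
If the height is less than $k$, then $E(w)\in F_{k-1}\subseteq W$. If $w$ is reducible, then $E(w)=0$. As $k$ is even, the remaining words are the primes $w=b\backslash t$ of height $k$. We treat them by induction on $|t|$.

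If $t=\emptyset$, then $E(w)=E(b)\in W$. Otherwise, consider
$$z:=E(b)\prec t\in W.$$
The height of $b$ is $k-2|t|$, so $E(b)\in F_{k-2|t|}$ and $z\in F_k$. By \eqref{right},
$$\Delta(z)=t\ot E(b)+\sum t_{(1)}\ot\bigl(E(b)\prec t_{(2)}\bigr),$$
which lies in $\st\ot F_{k-1}$ because $|t_{(2)}|<|t|$. Formula \eqref{rec} and Lemma \ref{height} then give $E(z)-z\in F_{k-1}$, and hence $E(z)\in W$.

The words occurring in $z-w$ have height at most $k$, and by Lemma \ref{tail} the primes among them have tails shorter than $t$. All these words have already been treated, so $E(z-w)\in W$. Thus $E(w)=E(z)-E(z-w)\in W$.
\end{proof}
\bigskip

\centerline{\bf Proof of Theorem \ref{main}}
\medskip

(1) From $\st=P+\st\succ P$, using first (T6) and then (T5), we get
$$\st\cdot\st=\st\cdot P\subseteq P\cdot P+\st\succ\st.$$
So $J=P\cdot P+\st\succ\st$. Next, by Lemma \ref{proj} for $\succcurlyeq$ and induction on the degree, $\st$ is spanned by the elements $\omega^\succcurlyeq(p_1,\dots,p_l)$ with $p_i\in P$. The terms of \eqref{brace} with $r\geq1$ lie in $J$, so
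$$E(b)\prec\omega^\succcurlyeq(p_1,\dots,p_l)\equiv M(E(b);p_1,\dots,p_l)\pmod J.$$
Let $Q$ be the span of $P\cdot P$ and of the $M(E(b);p_1,\dots,p_l)$, for $b\in\B$, $l\geq0$ and $p_i\in P$. Proposition \ref{key} now reads $\st=Q+\st\succ\st$. As $Q\subseteq P$ by Proposition \ref{closed}, applying $e$ gives $P=Q$.

By induction on the degree, $E(\B)$ generates the $\GV_q$ algebra $P$. So both graded maps
$$\K[\Irr]\xrightarrow{\ \theta\ }G\xrightarrow{\ \psi^q\ }P$$
are surjective, the first by Lemma \ref{boundGV}. By \eqref{dimP}, both are bijective.
\medskip

(2) By Proposition \ref{key} and induction on the degree, $E(\B)$ generates $\st_{qT}$. The graded homomorphism $T\to\st_{qT}$ sending $b$ to $E(b)$ is thus surjective, and it is bijective by Lemma \ref{boundT}.
\medskip

(3) For $b\in\B$, all the words of $b\prec t$ are prime, by Remark \ref{restrict}. By Lemma \ref{tail} for $g=b$ and induction on the length of the tail, every prime lies in $\K[\B]+\K[\B]\prec\st$. Lemma \ref{ascents} then gives $\st=J+\K[\B]+\K[\B]\prec\st$, and we conclude as in (2).\hfill$\square$
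\bigskip

\subsection*{Final comment} The same proof gives the dendriform result of \cite[Theorem 5.2]{BCR}. Take $q=0$, omit the operations $\cdot$ and $\odot$ throughout, and admit only cuts of the first kind. Then prime means irreducible, all heights are even, $J=\st\succ\st$, and $\B$ becomes the set $\mathcal D$ of \cite[Section 5]{BCR}. The algebras $G$ and $T$ become the free brace algebra and the free dendriform algebra on $\mathcal D$, and the factors $1+2\tau$ and $1+2\sigma$ in Lemma \ref{boundT} become $1+\tau$ and $1+\sigma$. Nothing else changes. So $E(\mathcal D)$ freely generates $\Prim(\st)$ as a brace algebra, and $(\st,\prec,\succ)$ as a dendriform algebra.

\end{document}
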